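\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bT}{\mathbf T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\tH}{\widetilde H}
\newcommand{\bl}{{\underline\lambda}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Lie}{Lie}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
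\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Root enumeration in groups of Lie type]{Higher Lie characters and root enumeration\\ in finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the function counting $k$-th roots in a finite group of Lie type is a proper character whenever $k$ is prime to $6$ and the Sylow subgroups at the primes dividing $k$ are abelian. For $GL_n(q)$ we go beyond abelian Sylow subgroups and obtain a $q$-analogue of Scharf's theorem: if $k$ divides $q-1$, then the multiplicity of each unipotent character is a polynomial in $q$ with nonnegative integer coefficients. If $\gcd(k,q-1)\ge 8n^2$, then all multiplicities are nonnegative. The proofs use higher Lie characters and the cohomology of quiver varieties.
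\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{From Weyl groups to groups of Lie type}

Given a finite group $G$ and a positive integer $k$, write $\rho_k^G(y)$ for the number of $x\in G$ with $x^k=y$. The multiplicity of an irreducible character $\chi$ in this \emph{root enumerator} is the higher Frobenius--Schur indicator
\[
\langle \rho_k^G,\chi\rangle=\frac1{|G|}\sum_{x\in G}\chi(x^k).
\]
By a theorem of Frobenius it is an integer; see \cite[Problem 4.7]{Isaacs}. We call $\rho_k^G$ \emph{proper} if none of these integers is negative.

\begin{problem}\label{p:main}
For which $G$ and $k$ is $\rho_k^G$ proper?
\end{problem}

Scharf \cite{Scharf} proved Kerber's conjecture that $\rho_k^{S_n}$ is always proper. He also treated the Weyl groups of type $B$, and Adin, Heged\H us and Roichman \cite{AHR} completed the classical Weyl groups by settling type $D$.

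Here we pass from Weyl groups to finite groups of Lie type. Earlier work on these groups concerns special values of $k$. The case $k=2$ is that of the classical indicator, and $\rho_2^{GL_n(q)}$ is known to be proper \cite{Zelevinsky,FV}. Robinson \cite{Robinson} studied the case in which $k$ is the order of a Sylow $\ell$-subgroup. Among other things he proved properness for $PSL_2(q)$ and $SL_2(q)$, and for all groups of Lie type when $\ell$ is the defining characteristic.

A \emph{finite reductive group} is a group $\bG^F$, where $\bG$ is a connected reductive group over $\overline\FF_p$ and $F$ is a Steinberg endomorphism. Our first result applies to all of them.

\begin{theorem}\label{t:reductive}
Let $G$ be a finite reductive group in characteristic $p$. Then $\rho_k^G$ is proper in each of the following cases.
\begin{enumerate}
\item[(a)] $k$ is prime to $6p$, and the Sylow $\ell$-subgroups of $G$ are abelian for every prime $\ell\mid k$.
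\item[(b)] $k$ is divisible by the order of every unipotent element of $G$.
\end{enumerate}
\end{theorem}

Case (a) includes every $k$ prime to $6p|W|$, where $W$ is the Weyl group, since the relevant Sylow subgroups then lie in tori.

\begin{corollary}\label{c:simple}
Let $S$ be a finite simple group of Lie type and let $k$ be prime to $6$. If the Sylow $\ell$-subgroups of $S$ are abelian for every prime $\ell\mid k$, then $\rho_k^S$ is proper.
\end{corollary}

The hypothesis on Sylow subgroups cannot be dropped from Theorem~\ref{t:reductive}(a): for every odd prime $\ell$ there are unitary groups for which $\rho_\ell$ is not proper (Proposition~\ref{p:unitary}). The general linear groups behave better, as our two main results on them show. Recall that the unipotent characters $U_\lambda$ of $GL_n(q)$ are indexed by the partitions of $n$, as are the irreducible characters $\chi^\lambda$ of $S_n$. The \emph{principal series} consists of all constituents of characters induced from a Borel subgroup $B$ and trivial on its unipotent radical. It contains the $U_\lambda$.

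\begin{theorem}\label{t:principal}
Let $k$ and $n$ be positive integers.
\begin{enumerate}
\item[(a)] If $k\mid q-1$, then every principal series character of $GL_n(q)$ has nonnegative multiplicity in $\rho_k^{GL_n(q)}$.
\item[(b)] For each $\lambda\vdash n$ there is a polynomial $N_{k,\lambda}(t)$, with nonnegative integer coefficients, such that $\langle\rho_k^{GL_n(q)},U_\lambda\rangle=N_{k,\lambda}(q)$ whenever $k\mid q-1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:large}
If $\gcd(k,q-1)\ge 8n^2$, then $\rho_k^{GL_n(q)}$ is proper.
\end{theorem}

We expect that $\rho_k^{GL_n(q)}$ is proper for all $k$, $n$ and $q$. We do not prove this; see Conjecture~\ref{conj}.

\subsection{Where higher Lie characters enter}

Scharf's theorem comes from the identity
\begin{equation}\label{e:scharf}
\rho_k^{S_n}=\sum_{\mu\vdash n,\ \mu_i\mid k\ (\forall i)}\psi^\mu ,
\end{equation}
in which the higher Lie character $\psi^\mu$ is induced from a linear character of the centralizer of a permutation of cycle type $\mu$. This was made into a definition for arbitrary finite groups in \cite{AHR}. We need a version relative to a set of primes.

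\begin{definition}\label{d:hlc}
Let $\pi$ be a set of primes. A \emph{family of higher Lie characters for $(G,\pi)$} assigns to each conjugacy class $C$ of $\pi$-elements a character $\psi^C$, induced from a linear character of the centralizer of an element of $C$, in such a way that
\[
\rho_k^G=\sum_{C\,:\,C^k=\{1\}}\psi^C\qquad\text{for every $\pi$-number $k$.}
\]
\end{definition}

Theorem~\ref{t:reductive}(a) is an immediate consequence of the next statement.

\begin{theorem}\label{t:hlc}
Let $G$ be a finite reductive group in characteristic $p$, and let $\pi$ be the set of primes $\ell\nmid 6p$ for which $G$ has abelian Sylow $\ell$-subgroups. Then $(G,\pi)$ has a family of higher Lie characters.
\end{theorem}

In Theorem~\ref{t:principal} it is the higher Lie characters of $S_n$ that appear, in the constant term.

\begin{theorem}\label{t:constant}
For all $k$ and all $\lambda\vdash n$,
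\[
N_{k,\lambda}(0)\ \ge\sum_{\mu\vdash n,\ \mu_1\le k}\langle\psi^\mu,\chi^\lambda\rangle\ \ge\ \langle\rho_k^{S_n},\chi^\lambda\rangle .
\]
\end{theorem}

Both theorems on $N_{k,\lambda}$ follow from a generating function (Theorem~\ref{t:gf}) which exhibits the root enumerators as the character of a symmetric algebra. The generators of this algebra come from the cohomology of quiver varieties. The method of counting points by Fourier transform, and reading off a symmetric group action, is due to Hausel, Letellier and Rodriguez-Villegas \cite{HLRV1,HLRV2}, building on Crawley-Boevey and Van den Bergh \cite{CBVdB}. The closest precedent for Theorem~\ref{t:principal} is Letellier's positivity theorem for tensor products of unipotent characters \cite{Letellier}; see also \cite{LRV}. A tensor multiplicity is a dimension, whereas an indicator is the trace of a cyclic permutation on tensor invariants and has no a priori sign. The additional ingredient here is an action of $S_k$ on the varieties. Extracting $k$-th roots of eigenvalues turns out to amount to taking invariants under a cyclic subgroup of $S_k$.

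Section~\ref{s:prel} fixes notation. Theorems~\ref{t:reductive} and~\ref{t:hlc} and Corollary~\ref{c:simple} are proved in Section~\ref{s:hlc}. Section~\ref{s:quiver} contains the geometry, which is applied in Section~\ref{s:gf} to prove Theorems~\ref{t:principal} and~\ref{t:constant}. Section~\ref{s:large} gives an elementary proof of Theorem~\ref{t:large}. The unitary counterexample and the remaining questions are in Section~\ref{s:final}.

\section{Preliminaries}\label{s:prel}

\subsection{Class functions}

For class functions we write $f\le f'$ if $f'-f$ is a nonnegative real combination of irreducible characters. Define
\[
(\Psi_kf)(y):=\sum_{x^k=y}f(x),\qquad\text{so that}\qquad
\langle\Psi_kf,\chi\rangle=\frac1{|G|}\sum_xf(x)\overline{\chi(x^k)}.
\]
Then $\rho_k^G=\Psi_k1$ and $\Psi_{kl}=\Psi_k\Psi_l$. By Frobenius reciprocity, $\Psi_k$ commutes with induction. Indicators are unchanged by inflation, so properness of $\rho_k$ passes to quotient groups. For an abelian group $A$, orthogonality gives
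\begin{equation}\label{e:abelian}
\rho_k^A=\sum_{\lambda\in\operatorname{Irr}(A),\ \lambda^k=1}\lambda .
\end{equation}

We use the following theorem of Steinberg \cite[\S\S14--15]{Steinberg}. If $\bH$ is connected reductive, then the number of unipotent elements of $\bH^F$ and the number of $F$-stable maximal tori of $\bH$ are both equal to $|\bH^F|_p^2$.

\subsection{Symmetric functions}

Notation follows \cite{Macdonald}, and the ring $\Lambda$ of symmetric functions is completed by degree. For a permutation $w$, $p_w$ is the power sum indexed by its cycle type. We write $h^{[r]}$ for the result of substituting $p_j\mapsto p_{jr}$ in $h$, leaving coefficients alone, and put
\[
\Exp h(t):=\exp\sum_{r\ge1}\frac{h(t^r)^{[r]}}r .
\]
If $h(t)$ is the character of a graded polynomial functor, then $\Exp h(t)$ is the character of its symmetric algebra. In particular it is a combination of Schur functions whose coefficients are polynomials in $t$ with nonnegative integer coefficients. The same holds with several alphabets. With $\Lie_n:=\ch\psi^{(n)}$ we have \cite[Chapter 8]{Reutenauer}
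\begin{equation}\label{e:pbw}
\Exp\sum_{n\le k}\Lie_n=\sum_{\mu_1\le k}\ch\psi^\mu,\qquad
\Exp\sum_{n\ge1}\Lie_n=\frac1{1-p_1}.
\end{equation}

\subsection{The groups $GL_n(q)$}

Let $Q$ be a prime power. The conjugacy class of $Y\in M_n(\FF_Q)$ is given by partitions $\mu_f$, one for each monic irreducible polynomial $f$. We write $d_f$ for the degree of $f$ and $\alpha_f$ for one of its roots. The centralizer of $Y$ in $GL_n(Q)$ has order $\prod_fa_{\mu_f}(Q^{d_f})$, for certain polynomials $a_\mu(t)$.

Let $\tH_\mu(t)$ be the modified Hall--Littlewood function. The coefficient of $x^\nu$ in $\tH_\mu(Q)$ is the number of flags, with successive quotients of dimensions $\nu_1,\nu_2,\dots$, which are stable under a nilpotent matrix of Jordan type $\mu$ over $\FF_Q$. The number $\langle\tH_\mu(Q),p_w\rangle$ is the value, on the unipotent class $\mu$, of the Green function of a torus of type $w$. See \cite[Chapters III--IV]{Macdonald} and \cite[\S2]{HLRV1}.

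The principal series characters $\chi_\bl$ of $GL_n(q)$ are indexed by families of partitions $\bl=(\lambda^\eta)$ of total size $n$, where $\eta$ runs over the characters of $\FF_q^\times$. The character $\chi_\bl$ is parabolically induced from $\bigotimes_\eta(\eta\circ\det)U_{\lambda^\eta}$, with $U_{(n)}=1$. Take an alphabet $X_\eta$ for each $\eta$, and put $s_\bl:=\prod_\eta s_{\lambda^\eta}(X_\eta)$. For $\alpha\in\FF_{q^s}^\times$, with norm $\mathrm N_s\alpha\in\FF_q^\times$, define a ring homomorphism on $\Lambda$ by
\[
\iota_{s,\alpha}(p_j):=\sum_\eta\eta(\mathrm N_s\alpha)^j\,p_{js}(X_\eta).
\]
Then, for $y\in GL_n(q)$,
\begin{equation}\label{e:values}
\sum_\bl\chi_\bl(y)\,s_\bl=\prod_f\iota_{d_f,\alpha_f}\tH_{\mu_f}(q^{d_f}).
\end{equation}
Indeed, by Young's rule the coefficient of a monomial on the left is a sum over $y$-stable flags, a quotient $V'$ of colour $\eta$ being weighted by $\eta(\det y|_{V'})$. Splitting each flag into its primary components gives the right side.

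\section{Higher Lie characters for groups of Lie type}\label{s:hlc}

We first give a criterion for an arbitrary finite group to have higher Lie characters, and then verify it for reductive groups.

\subsection{Main result}

For a finite group $L$ and a prime $\ell$, let $Z(L)_\ell$ be the Sylow $\ell$-subgroup of the centre. Let $O^\ell(L)$ be the smallest normal subgroup whose quotient is an $\ell$-group.

\begin{definition}
A finite group $G$ is \emph{$\pi$-split} if $L=Z(L)_\ell\times O^\ell(L)$ whenever $\ell\in\pi$ and $L$ is the centralizer of an abelian $\pi$-subgroup of $G$.
\end{definition}

Every such centralizer $L$ is again $\pi$-split.

\begin{theorem}\label{t:split}
If $G$ is $\pi$-split, then $(G,\pi)$ has a family of higher Lie characters.
\end{theorem}

\subsection{The case of one prime}

Let $G$ be $\{\ell\}$-split, and let $\cL$ be the set of centralizers of its abelian $\ell$-subgroups. For $L\in\cL$ put $A_L:=Z(L)_\ell$, so that $L=C_G(A_L)$. Let $\widehat L$ be the group of linear characters of $L$ of $\ell$-power order. By hypothesis, restriction identifies $\widehat L$ with $\operatorname{Irr}(A_L)$. If $L\subseteq M$ in $\cL$, then $A_M\subseteq A_L$, so the restriction map $\widehat M\to\widehat L$ is injective. Call $\lambda\in\widehat L$ \emph{regular} if it is not a restriction from $\widehat M$ for any larger $M\in\cL$.

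\begin{lemma}\label{l:regular}
Every $\lambda\in\widehat L$ is the restriction of exactly one regular character. Moreover, $N_G(L)/L$ acts freely on the regular characters in $\widehat L$.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $\ell$-subgroup and put $K=C_G(Z(P))$. Then $P=A_K\times(P\cap O^\ell(K))$ and $Z(P)\subseteq A_K$. The second factor thus has trivial centre, so it is trivial and $P$ is abelian. We may therefore assume that $P\subseteq L$.

The group $N=N_G(P)$ acts on $P$ through an $\ell'$-group, so $P=C_P(S)\times[P,S]$ for each $S\subseteq N$. Let $M\in\cL$ contain $P$. By Burnside's fusion lemma and the focal subgroup theorem \cite[Chapter 7]{Gorenstein}, restriction identifies $\widehat M$ with $\operatorname{Irr}(P/[P,N\cap M])$. Since $A_M\subseteq C_P(N\cap M)$ and both groups have order $|\widehat M|$, they are equal.

Let $S$ be the stabilizer in $N$ of $\lambda|_P$, and put $M_\lambda=C_G(C_P(S))$. The group $N\cap M_\lambda$ contains $S$ and has the same fixed points on $P$. Hence $[P,N\cap M_\lambda]=[P,S]$, and $\lambda|_P$ extends to $\widetilde\lambda\in\widehat{M_\lambda}$. If $\lambda$ is a restriction from $\widehat M$, then $N\cap M\subseteq S$. Thus $A_M\supseteq C_P(S)$ and $M\subseteq M_\lambda$. This applies in particular to $M=L$, and shows that $\widetilde\lambda$ is the unique regular extension of $\lambda$.

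Finally, if $g\in N_G(L)$ fixes a regular $\lambda$, then $g\in LS$ by the Frattini argument, and $S\subseteq M_\lambda=L$.
\end{proof}

\begin{lemma}\label{l:bijection}
There is a $G$-equivariant bijection $\tau\mapsto\omega_\tau$ from the $\ell$-elements of $G$ to the regular characters, such that $\omega_\tau$ is a character of $C_G(\tau)$ with the same order as $\tau$.
\end{lemma}

\begin{proof}
The group $A_L$ is the disjoint union, over $M\supseteq L$, of the sets of $\ell$-elements with centralizer $M$. By Lemma~\ref{l:regular}, $\widehat L$ is likewise the disjoint union of the sets of regular characters of the groups $M\supseteq L$. Since $A_L\cong\widehat L$, downward induction on $L$ shows that there are as many $\ell$-elements of a given order with centralizer $L$ as there are regular characters of that order in $\widehat L$. The group $N_G(L)/L$ acts freely on both sets, so they can be matched equivariantly.
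\end{proof}

\begin{proposition}\label{p:oneprime}
If $k$ is a power of $\ell$, then $\rho_k^G=\sum_\tau\Ind_{C_G(\tau)}^G\omega_\tau$, where $\tau$ runs over representatives of the classes with $\tau^k=1$.
\end{proposition}

\begin{proof}
Fix $y\in G$, with $\ell$-part $y_\ell$, and let $\cL_y=\{L\in\cL:y\in L\}$. There are unique integers $\phi(L)$, for $L\in\cL_y$, such that
\begin{equation}\label{e:moebius}
\sum_{L\in\cL_y,\ L\subseteq M}\phi(L)=1\qquad(M\in\cL_y).
\end{equation}
We claim that $\phi(L)=0$ unless $y_\ell\in A_L$. This is the closure argument of Rota \cite{Rota}. For $M\in\cL_y$, the group $C_M(y_\ell)$ belongs to $\cL_y$, and the members $L\subseteq M$ of $\cL_y$ with $y_\ell\in A_L$ are exactly those contained in $C_M(y_\ell)$. Thus \eqref{e:moebius} still holds after $\phi$ is replaced by zero on all $L$ with $y_\ell\notin A_L$. The claim follows by uniqueness.

Taking $\ell$-parts is a bijection from the $k$-th roots of $y$ to the $\ell$-elements $\tau\in C_G(y)$ with $\tau^k=y_\ell$. Apply \eqref{e:moebius} with $M=C_G(\tau)$, and then use the claim and \eqref{e:abelian}:
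\[
\rho_k^G(y)=\sum_{L\in\cL_y}\phi(L)\,|\{\tau\in A_L:\tau^k=y_\ell\}|
=\sum_{L\in\cL_y}\phi(L)\sum_{\lambda\in\widehat L,\ \lambda^k=1}\lambda(y).
\]
Now replace each $\lambda$ by its regular extension and use \eqref{e:moebius} again. The result is the sum of $\lambda(y)$ over all regular $\lambda$ which are defined at $y$ and satisfy $\lambda^k=1$. By Lemma~\ref{l:bijection} this is the value at $y$ of the asserted sum of induced characters.
\end{proof}

\subsection{Proof of Theorem~\ref{t:split}}

Primes not dividing $|G|$ affect neither side of the required identity, so we may assume that $\pi$ is finite and use induction on $|\pi|$. Choose $\ell\in\pi$, and write $k=\ell^ak'$ with $\ell\nmid k'$. If $mk'\equiv1\pmod{|G|_\ell}$ and $\omega\in\widehat L$, then $\Psi_{k'}\omega=\omega^m\rho_{k'}^L$. The map $\omega\mapsto\omega^m$ permutes the regular characters of each order. Applying $\Psi_{k'}$ to Proposition~\ref{p:oneprime} therefore gives
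\[
\rho_k^G=\sum_{\tau\,:\,\tau^{\ell^a}=1}\Ind_{C_G(\tau)}^G\bigl(\omega_\tau\,\rho_{k'}^{C_G(\tau)}\bigr),
\]
a sum over class representatives. By induction, $C_G(\tau)$ has a family of higher Lie characters for $\pi\setminus\{\ell\}$, induced from linear characters $\omega'_{\tau'}$ of the groups $C_G(\tau\tau')$. The products $\tau\tau'$ represent the classes of $\pi$-elements of $G$, and the characters $\Ind_{C_G(\tau\tau')}^G(\omega_\tau\omega'_{\tau'})$ form the required family. \qed

\subsection{Proof of Theorem~\ref{t:hlc}}

We show that $G=\bG^F$ is $\pi$-split. The standard facts used here can be found in \cite{Steinberg,MT}.

Let $\ell\in\pi$, and let $\bH$ be an $F$-stable connected reductive subgroup of $\bG$. Let $\widetilde\bH\to[\bH,\bH]$ be the simply connected covering, and $Z$ the centre of $\widetilde\bH$. Suppose that $\ell$ divides $|Z^F|$. As $\ell\ge5$, the group $\widetilde\bH^F$ then has a direct factor $SL_m$ or $SU_m$ whose centre has order divisible by $\ell$. In this factor, an $\ell$-cycle and a matrix $\operatorname{diag}(\xi,\xi^{-1},1,\dots,1)$ of order $\ell$ generate an $\ell$-group which is nonabelian modulo scalars. This contradicts the choice of $\ell$. So $F-1$ is bijective on the $\ell$-part of $Z$, and consequently
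\begin{equation}\label{e:coprime}
\ell\nmid|Y^F|=|Y/(F-1)Y|\quad\text{for every $F$-stable subquotient $Y$ of $Z$.}
\end{equation}

Let $\tau\in\bH^F$ be an $\ell$-element. Centralizers of semisimple elements in $\widetilde\bH$ are connected. Taking commutators with a lift of $\tau$ therefore embeds $C_\bH(\tau)/C_\bH(\tau)^\circ$ in the $\ell$-part of $Z$, compatibly with $F$. By \eqref{e:coprime}, $C_{\bH^F}(\tau)=(C_\bH(\tau)^\circ)^F$. Induction on the number of generators now shows that, for each abelian $\pi$-subgroup $E$ of $G$, the group $L=C_G(E)$ has the form $\bL^F$, with $\bL$ connected reductive and $E\subseteq Z(\bL)$. Enlarging $E$ without changing $L$, we may assume that $E\supseteq Z(L)_\ell$. Then $Z(L)_\ell$ is the $\ell$-part of $Z(\bL)^F$.

Put $D=[\bL,\bL]^F$. The group $\widetilde\bL^F$ is generated by $p$-elements, and its image in $D$ is a normal subgroup whose index is prime to $\ell$ by \eqref{e:coprime}. Hence $D\subseteq O^\ell(L)$. By Lang's theorem, $L/D\cong(\bL/[\bL,\bL])^F$. The surjection $Z(\bL)\to\bL/[\bL,\bL]$ has kernel $Y=Z([\bL,\bL])$, and gives an exact sequence
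\[
Y^F\longrightarrow Z(\bL)^F\longrightarrow L/D\longrightarrow Y/(F-1)Y .
\]
By \eqref{e:coprime}, $Z(L)_\ell$ maps isomorphically onto the $\ell$-part of the abelian group $L/D$. Thus $L=Z(L)_\ell\times O^\ell(L)$, and Theorem~\ref{t:split} applies. \qed

\subsection{Proofs of Theorem~\ref{t:reductive} and Corollary~\ref{c:simple}}

Part (a) of the theorem follows from Theorem~\ref{t:hlc}. Part (b) rests on Steinberg's count, as does the case $k=|G|_p$ in \cite{Robinson}. If $x=su$ is a Jordan decomposition, then $x^k=s^k$. For a given $s$, the number of possible $u$ is the number of unipotent elements of $(C_\bG(s)^\circ)^F$, which is the number of $F$-stable maximal tori containing $s$. Summing over all $F$-stable maximal tori $\bT$, we get
\[
\rho_k^G(y)=\sum_\bT|\{s\in\bT^F:s^k=y\}|,\qquad\text{that is,}\qquad
\rho_k^G=\sum_\bT\frac{|\bT^F|}{|G|}\Ind_{\bT^F}^G\rho_k^{\bT^F}.
\]
This is nonnegative by \eqref{e:abelian}.

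For the corollary, write $S=G/Z(G)$ with $\bG$ simply connected. If $p\mid k$, then $p\ge5$ and $S$ has abelian Sylow $p$-subgroups. So $S=PSL_2(p^a)$, and (b) applies to $G$. If $p\nmid k$, the argument preceding \eqref{e:coprime} shows that $k$ is prime to $|Z(G)|$, and (a) applies to $G$. Properness passes to $S$. The Tits group has index $2$ in ${}^2F_4(2)$, so for odd $k$ its root enumerator is a restriction from that group. \qed

\section{A family of quiver varieties}\label{s:quiver}

In this section we attach to $GL_n$ a graded representation of $S_n\times S_k$. It is defined by a generating function, and we prove geometrically that it is a true representation.

\subsection{Definitions}

Let $g\in S_k$ and $Y\in M_n(\FF_Q)$, and let $F$ be the Frobenius map of $\FF_Q$. A \emph{$g$-splitting} of $Y$ is a tuple $e=(e_1,\dots,e_k)$ of pairwise orthogonal idempotents in $M_n(\overline\FF_Q)$ which have sum $1$, commute with $Y$, and satisfy $F(e_i)=e_{g(i)}$. If $g$ has cycle lengths $m_1,\dots,m_j$, this is the same as an $\FF_Q$-algebra homomorphism from $\prod_i\FF_{Q^{m_i}}$ to the commutant of $Y$. Let $c_g(Y)$ be the number of $g$-splittings, and write it as $c_g(\mu;Q)$ when $Y$ is nilpotent of type $\mu$. Primary decomposition gives
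\begin{equation}\label{e:mult}
c_g(Y)=\prod_fc_{g^{d_f}}(\mu_f;Q^{d_f}).
\end{equation}
Define
\[
\Omega(t,g):=\sum_{\mu^1,\dots,\mu^j}\frac{\tH_\mu(t)}{a_{\mu^1}(t^{m_1})\cdots a_{\mu^j}(t^{m_j})},
\]
where $\mu$ is formed by taking $m_i$ copies of each part of each $\mu^i$. Counting pairs $(e,Y)$ with $Y$ nilpotent in two ways shows that
\[
\Omega(Q,g)=\sum_\mu\frac{c_g(\mu;Q)}{a_\mu(Q)}\,\tH_\mu(Q).
\]
Define $A(t,g)=\sum_{n\ge1}A_n(t,g)$, with $A_n$ homogeneous of degree $n$, recursively by
\begin{equation}\label{e:A}
\log\Omega(t,g)=\sum_{r\ge1}\frac{A(t^r,g^r)^{[r]}}{r(t^r-1)} .
\end{equation}
Its coefficients are rational functions of $t$.

The next lemma will be used twice, once additively and once multiplicatively. In it, $\alpha$ ranges either over all elements or over all nonzero elements, and $Y$ ranges accordingly over all matrices or over the invertible ones.

\begin{lemma}\label{l:product}
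For $s\ge1$ and $\alpha\in\FF_{Q^s}$, let $g_{s,\alpha}\in S_k$, and let $\kappa_{s,\alpha}$ be a homomorphism from $\Lambda$ to a complete graded ring which multiplies degrees by $s$. Assume that both depend only on $s$ and the Galois orbit of $\alpha$, and that
\[
g_{rs,\alpha}=g_{s,\alpha}^{\,r},\qquad \kappa_{rs,\alpha}(h)=\kappa_{s,\alpha}(h^{[r]}).
\]
Abbreviate the subscript $d_f,\alpha_f$ to $f$. Then
\[
\sum_{n\ge0}\frac1{|GL_n(Q)|}\sum_Y\prod_fc_{g_f}(\mu_f;Q^{d_f})\,\kappa_f\tH_{\mu_f}(Q^{d_f})
=\exp\sum_{s\ge1}\sum_{\alpha\in\FF_{Q^s}}\frac{\kappa_{s,\alpha}A(Q^s,g_{s,\alpha})}{s(Q^s-1)} .
\]
\end{lemma}

\begin{proof}
Summing over conjugacy classes turns the left side into $\prod_f\kappa_f\Omega(Q^{d_f},g_f)$. Take logarithms, insert \eqref{e:A}, and put $s=rd_f$. Then $1/r=d_f/s$, and $f$ has $d_f$ roots in $\FF_{Q^s}$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{t:modules}
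For all $k$ and $n$ there are finite-dimensional complex representations $\cH_n^0,\cH_n^1,\dots$ of $S_n\times S_k$, almost all zero, such that
\[
\langle A_n(t,g),p_w\rangle=\sum_{j\ge0}\tr\bigl((w,g)\,|\,\cH_n^j\bigr)\,t^j\qquad(w\in S_n,\ g\in S_k).
\]
If $n\le k$, then the $S_k$-invariants of $\cH_n^0$ contain the Lie representation of $S_n$.
\end{theorem}

The statement does not involve a characteristic. For its proof we may therefore work over the finite fields of a large prime characteristic $p$.

\subsection{The varieties}

Let $\mathcal B$ be the variety of monic polynomials of degree $n$ whose roots are distinct and have sum zero, while no nonempty proper subset of the roots has sum zero. Ordering the roots gives a geometrically connected Galois covering of $\mathcal B$ with group $S_n$.

Let $\mathcal Z$ be the variety of tuples $(e_1,\dots,e_k,X)$ of $n\times n$ matrices, in which the $e_i$ are orthogonal idempotents with sum $1$, the characteristic polynomial of $X$ lies in $\mathcal B$, and
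\[
e_iXe_i=0\qquad(1\le i\le k).
\]
On a subspace stable under such a tuple, $X$ has trace zero. So every tuple is irreducible. Thus $PGL_n$ acts freely with closed orbits, and $\mathcal Z\to\cM:=\mathcal Z/PGL_n$ is a principal bundle; compare \cite[\S2.2]{HLRV1}. The variety $\cM$ maps to $\mathcal B$, and $S_k$ acts on it over $\mathcal B$ by permuting the $e_i$. It is the disjoint union of the subvarieties $\cM_\beta$ on which $\operatorname{rank}e_i=\beta_i$. Put
\[
\delta_\beta:=\binom n2+1-\sum_i\beta_i^2 .
\]
The fibres $\cM_{\beta,b}$ over $b\in\mathcal B$ are quiver varieties; related spaces are studied in \cite{HWW}. The following lemma is therefore of a known type \cite{CBVdB,HLRV1}. We include a proof.

\begin{lemma}\label{l:pure}
Each nonempty fibre $\cM_{\beta,b}$ is smooth and affine of pure dimension $2\delta_\beta$. The group $H_c^i(\cM_{\beta,b},\overline{\mathbb Q}_\ell)$ is pure of weight $i$, and vanishes for $i<2\delta_\beta$.
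\end{lemma}

\begin{proof}
Fix $e$ with ranks $\beta$. Let $\mathfrak l$ be its commutant, $L$ the unit group of $\mathfrak l$, and $\overline L=L/\mathbb G_m$. Order the roots $a_1,\dots,a_n$ of $b$. Let $\mathcal Y$ be the variety of triples $(X,V_\bullet,s)$, where $V_\bullet$ is a complete flag, $s\in\mathbb A^1$, and $X$ preserves the flag and acts on $V_i/V_{i-1}$ by $sa_i$. It is smooth over $\mathbb A^1$ of relative dimension $n(n-1)$, and projective over $M_n\times\mathbb A^1$. Let $m$ send a triple to $\sum_ie_iXe_i$. This lies in the trace zero part of $\mathfrak l$, which is dual to $\mathfrak l$ modulo scalars.

Choose integers $\theta_1<\dots<\theta_n$ with sum zero, no nonempty proper subset of which has sum zero. They define an ample $PGL_n$-linearized line bundle on the flag variety. Consider a one-parameter subgroup of $\overline L$ along which $X$ has a limit. Its Hilbert--Mumford weight is a positive combination of numbers $\theta(W)$, where $W$ runs over the proper steps of a filtration stable under $e$ and $X$, and $\theta(W)$ is the sum of the $\theta_i$ with $W\cap V_i\ne W\cap V_{i-1}$. Each such $W$ also arises alone from a one-parameter subgroup, and $\theta(W)\ne0$. Hence all semistable points are stable.

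At a stable point, consider the algebra of elements of $\mathfrak l$ which commute with $X$ and preserve the flag. Its unit group is finite modulo scalars, so it consists of scalars. This algebra is also the annihilator of the image of $dm$, taken with $s$ fixed. So $\overline L$ acts freely on the stable locus, and the quotient $\cX$ of the stable part of $m^{-1}(0)$ is smooth over $\mathbb A^1$, of relative dimension $2\delta_\beta$. The fibre $\cX_1$ over $s=1$ is the affine variety $\cM_{\beta,b}$.

The variety $\cX$ is projective over the affine quotient of $M_n\times\mathbb A^1$ by $L$. Scaling $(X,s)$ contracts that quotient to a point. By the contraction lemma \cite{Springer84}, both $\cX$ and $\cX_0$ have the cohomology of the projective fibre over this point. Their $H^i$ thus has weights at most $i$, by \cite{Deligne}. Scaling also identifies $\cX\setminus\cX_0$ with $\cX_1\times\mathbb G_m$. The Gysin sequence
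\[
H^{i+1}(\cX)\longrightarrow H^{i+1}(\cX_1\times\mathbb G_m)\longrightarrow H^i(\cX_0)(-1)
\]
shows that the middle term has weights at most $i+2$. It contains $H^i(\cX_1)(-1)$, so $H^i(\cX_1)$ has weights at most $i$. As $\cX_1$ is smooth, the weights are also at least $i$. Poincar\'e duality and Artin vanishing finish the proof.
\end{proof}

\subsection{Counting points}

Let $b\in\mathcal B(\FF_Q)$, and let $w\in S_n$ be the permutation of its roots induced by $F$. Let $n_\beta(b,g)$ be the number of points of $\cM_{\beta,b}$ on which $F$ agrees with $g$.

\begin{lemma}\label{l:count}
$\displaystyle\sum_\beta Q^{-\delta_\beta}\,n_\beta(b,g)=\sign(w)\,\langle A_n(Q,g),p_w\rangle$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a nontrivial additive character of $\FF_Q$, and let $\mathcal O$ be the set of matrices over $\FF_Q$ with characteristic polynomial $b$. Put
\[
R(Y):=\sign(w)\,Q^{-\binom n2}\sum_{X\in\mathcal O}\zeta(\tr XY).
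\]
By Lang's theorem we may count points on $\mathcal Z$ and divide by $|PGL_n(Q)|$. For fixed $e$, the equations $e_iXe_i=0$ say that $X$ is orthogonal to the commutant of $e$, which has dimension $\sum\beta_i^2$. Fourier inversion on this commutant gives
\begin{equation}\label{e:fourier}
\sum_\beta Q^{-\delta_\beta}n_\beta(b,g)=\sign(w)\,\frac{Q-1}Q\cdot\frac1{|GL_n(Q)|}\sum_Yc_g(Y)R(Y).
\end{equation}

The formula of Springer and Kazhdan \cite{Springer76,Kazhdan} (see \cite[Theorem 7.3.3]{LetellierBook} or \cite[\S2.5]{HLRV1}) states the following. If $Y=Y_s+Y_n$ is the Jordan decomposition and $C$ is the centralizer of $Y_s$ in $GL_n(Q)$, then
\[
R(Y)=\sum_X\zeta(\tr XY_s)\,\mathcal Q_X^C(1+Y_n).
\]
Here $X$ runs over the $C$-orbits of elements of $\mathcal O$ commuting with $Y_s$, and $\mathcal Q_X^C$ is the Green function of $C$ for the torus centralizing $X$.

Introduce variables $z_1,\dots,z_m$ with $z_i^2=0$, one for each irreducible factor $b_i$ of $b$, with $\deg z_i=\deg b_i$. Write $z_a=z_i$ when $b_i(a)=0$. For $\alpha\in\FF_{Q^s}$ put
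\[
\kappa_{s,\alpha}(p_j):=\sum_az_a\,\zeta\bigl(\Tr_{\FF_{Q^{js}}/\FF_Q}(a\alpha)\bigr),
\]
summed over the roots $a$ of $b$ of degree exactly $js$ over $\FF_Q$. An orbit $X$ as above assigns to each $b_i$ a polynomial $f$ with $d_f\mid\deg b_i$, together with an irreducible factor of $b_i$ over $\FF_{Q^{d_f}}$. The degrees $\nu_f$ of the factors assigned to $f$ must add up to $|\mu_f|$. The Green function is then $\prod_f\langle\tH_{\mu_f}(Q^{d_f}),p_{\nu_f}\rangle$. Now $\langle h,p_\nu\rangle$ is the coefficient of $\prod_iy_i$ in the image of $h$ under $p_j\mapsto j\sum_{\nu_i=j}y_i$, and a factor of degree $j$ has $j$ roots. Therefore
\[
R(Y)=[z_1\cdots z_m]\prod_f\kappa_{d_f,\alpha_f}\tH_{\mu_f}(Q^{d_f}).
\]
By \eqref{e:mult} and Lemma~\ref{l:product}, with $g_{s,\alpha}=g^s$,
\[
\frac1{|GL_n(Q)|}\sum_Yc_g(Y)R(Y)=[z_1\cdots z_m]\exp\sum_{s\ge1}\sum_{\alpha\in\FF_{Q^s}}\frac{\kappa_{s,\alpha}A(Q^s,g^s)}{s(Q^s-1)} .
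\]
A nonzero term of $\kappa_{s,\alpha}A$ comes from a nonempty set of pairwise nonconjugate roots $a$. It depends on $\alpha$ through $\zeta(\Tr_{\FF_{Q^s}/\FF_Q}(\alpha\sigma))$, where $\sigma$ is the sum of all the conjugates of these roots over $\FF_{Q^s}$. Its sum over $\alpha$ vanishes unless $\sigma=0$. By the definition of $\mathcal B$, this forces $s=1$ and forces every $b_i$ to occur. So the argument of $\exp$ is
\[
\frac Q{Q-1}\,\langle A_n(Q,g),p_w\rangle\,z_1\cdots z_m .
\]
Its square is zero, and substitution in \eqref{e:fourier} gives the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{t:modules}}

Fix an isomorphism $\overline{\mathbb Q}_\ell\cong\CC$. Let $\varpi_\beta:\cM_\beta\to\mathcal B$ be the projection, and put
\[
\cV^i:=\bigoplus_\beta R^{\,i+2\delta_\beta}\varpi_{\beta!}\,\overline{\mathbb Q}_\ell(\delta_\beta).
\]
These sheaves carry an action of $S_k$, and are lisse on a dense open subset $U\subseteq\mathcal B$ defined over $\FF_p$. By Lemma~\ref{l:pure}, $\cV^i$ is pointwise pure of weight $i$ and vanishes for $i<0$.

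Let $b\in U(\FF_Q)$ have Frobenius permutation $w$, and put $P(t)=\sign(w)\langle A_n(t,g),p_w\rangle$. For $m\equiv1\pmod{n!}$ the permutation is still $w$ over $\FF_{Q^m}$. The trace formula and Lemma~\ref{l:count} give, for all such $m$,
\[
\sum_i(-1)^i\tr\bigl(g\,\mathrm{Fr}_b^m\,|\,\cV_b^i\bigr)=P(Q^m).
\]
Expand $P=\sum_jP_j(w,g)t^j$ as a Laurent series at infinity, and compare the two sides as combinations of geometric progressions in $m$. The left side involves only finitely many progressions, and those coming from $\cV^i$ have modulus $Q^{im/2}$. Hence $P$ is a polynomial and
\[
\tr\bigl(g\,\mathrm{Fr}_b\,|\,\cV_b^{2j}(j)\bigr)=P_j(w,g).
\]
By the Chebotarev density theorem every class $w$ occurs, and the character of $\pi_1(U)\times S_k$ on $\cV^{2j}(j)$ is the pullback of $P_j$ along the surjection onto $S_n\times S_k$. The kernel of this surjection then acts trivially on the semisimplification. We obtain a representation of $S_n\times S_k$ with character $P_j$. Let $\cH_n^j$ be its tensor product with the sign character of $S_n$. This proves the first assertion.

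Now let $n\le k$. Keep only the components with all $\beta_i\le1$, and take $S_k$-invariants. This gives a direct summand of $(\cV^i)^{S_k}$. To compute its traces we average \eqref{e:fourier} over $g$. This replaces $c_g(Y)$ by the number $c'(Y)$ of $F$-stable unordered decompositions of $\overline\FF_Q^{\,n}$ into $Y$-stable lines. By Steinberg's count of tori, $c'(Y)=\prod_fQ^{d_f|\mu_f|(|\mu_f|-1)}$ if $Y$ is semisimple, and $c'(Y)=0$ otherwise. This weight is again multiplicative. So Lemmas~\ref{l:product} and~\ref{l:count} and the argument just given apply, with $\Omega(t,g)$ replaced by
\[
\Omega'(t)=\sum_{m\ge0}\frac{t^{\binom m2}\,\tH_{(1^m)}(t)}{(t-1)(t^2-1)\cdots(t^m-1)} .
\]
Define $A'(t)$ from $\Omega'(t)$ as in \eqref{e:A}. Then $A_n'(t)$ is the graded Frobenius characteristic of a subrepresentation of $\bigoplus_j(\cH_n^j)^{S_k}$. Since $\Omega'(0)=1-p_1$, we get $\Exp A'(0)=(1-p_1)^{-1}$. By \eqref{e:pbw}, $A_n'(0)=\Lie_n$. \qed

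\section{Generating function for root enumerators of $GL_n(q)$}\label{s:gf}

\subsection{Main result}

Assume that $k\mid q-1$. Let $\Gamma\subseteq\FF_q^\times$ be the group of $k$-th roots of unity, regarded as a subgroup of $S_k$ through its regular action. Let $V=\bigoplus_\eta V_\eta$, where the variables $X_\eta$ are the eigenvalues of a diagonal matrix on $V_\eta$. Let $c\in\FF_q^\times$ act on $V_\eta$ by $\eta(c)$, and on $\cH_n^j$ by $c^{(q-1)/k}\in\Gamma$. Define $\mathbb B(t)$ to be the graded character of the polynomial functor
\[
\bigoplus_{n\ge1,\ j\ge0}\bigl(\cH_n^j\otimes V^{\otimes n}\bigr)^{S_n\times\FF_q^\times},
\]
where $t$ records $j$. By Theorem~\ref{t:modules},
\begin{equation}\label{e:B}
\mathbb B(t)=\frac1{q-1}\sum_{c\in\FF_q^\times}\iota_{1,c}\,A\bigl(t,c^{(q-1)/k}\bigr).
\end{equation}

\begin{theorem}\label{t:gf}
If $k\mid q-1$, then
\[
\sum_{n\ge0}\ \sum_{|\bl|=n}\langle\rho_k^{GL_n(q)},\chi_\bl\rangle\,s_\bl=\Exp\mathbb B(t)\Big|_{t=q}.
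\]
\end{theorem}

\begin{proof}
Let $y=y_sy_u$ be a Jordan decomposition. As $k$ is prime to $q$, the element $y_u$ has a unique unipotent $k$-th root, which is a power of $y_u$. So $\rho_k(y)$ is the number of $\tau$ which commute with $y$ and satisfy $\tau^k=y_s$.

The $f$-primary component of $y$ is a vector space over $K=\FF_{q^{d_f}}$, on which $y_s$ acts as $\alpha_f$. Choosing $\tau$ on it amounts to choosing a homomorphism from $K[x]/(x^k-\alpha_f)$ to the commutant of $y_u$. The Frobenius map of $K$ permutes the $k$ roots of $x^k-\alpha_f$ by multiplication by $\alpha_f^{(|K|-1)/k}$. Therefore
\[
\rho_k(y)=\prod_fc_{g_{d_f,\alpha_f}}(\mu_f;q^{d_f}),\qquad\text{where}\quad
g_{s,\alpha}:=\alpha^{(q^s-1)/k}=(\mathrm N_s\alpha)^{(q-1)/k}\in\Gamma .
\]
The families $g_{s,\alpha}$ and $\iota_{s,\alpha}$ satisfy the hypotheses of Lemma~\ref{l:product}. By that lemma and \eqref{e:values}, the logarithm of the left side of the theorem is
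\[
\sum_{s\ge1}\frac1{s(q^s-1)}\sum_{\alpha\in\FF_{q^s}^\times}\iota_{s,\alpha}A(q^s,g_{s,\alpha}).
\]
The summand depends only on $c=\mathrm N_s\alpha$, and $\iota_{s,\alpha}(h)=(\iota_{1,c}h)^{[s]}$. The norm takes each value $(q^s-1)/(q-1)$ times. By \eqref{e:B}, the sum is $\sum_s\mathbb B(q^s)^{[s]}/s$.
\end{proof}

\subsection{Proofs of Theorems~\ref{t:principal} and~\ref{t:constant}}

The series $\Exp\mathbb B(t)$ is the graded character of a symmetric algebra. So the coefficient of each $s_\bl$ in it is a polynomial in $t$ with nonnegative integer coefficients. Theorem~\ref{t:gf} now gives Theorem~\ref{t:principal}(a).

For the unipotent characters, set $V_\eta=0$ for all $\eta\ne1$. The right side of Theorem~\ref{t:gf} becomes the value at $t=q$ of
\begin{equation}\label{e:N}
\sum_\lambda N_{k,\lambda}(t)\,s_\lambda:=\Exp\sum_{n\ge1,\ j\ge0}t^j\ch\bigl((\cH_n^j)^\Gamma\bigr).
\end{equation}
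This series depends only on $k$, which proves Theorem~\ref{t:principal}(b).

By Theorem~\ref{t:modules}, $(\cH_n^0)^\Gamma$ contains the Lie representation for each $n\le k$. Put $t=0$ in \eqref{e:N} and apply \eqref{e:pbw} to get the first inequality of Theorem~\ref{t:constant}. The second follows from \eqref{e:scharf}. \qed

\section{Proof of Theorem~\ref{t:large}}\label{s:large}

The idea is to write $\rho_k$ as an exponential, and to show that the terms induced from tori dominate all the others.

\subsection{An exponential formula}

For a power $Q$ of $q$, let $\mathcal S_Q$ be the product over $n\ge0$ of the spaces of class functions on $GL_n(Q)$. Induction from block diagonal subgroups makes it a commutative graded ring; note that this is ordinary, not parabolic, induction. Induction from $GL_a(Q^r)$ to $GL_{ar}(Q)$ defines ring homomorphisms $I_r:\mathcal S_{Q^r}\to\mathcal S_Q$, with $I_rI_s=I_{rs}$. Products and the maps $I_r$ preserve nonnegativity. The operator $\Psi_k$ is a ring homomorphism which commutes with each $I_r$.

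Let $\mathbf 1_Q\in\mathcal S_Q$ be the sum of the trivial characters. Define $\phi_Q=\sum_{a\ge1}\phi_{a,Q}$ by either of the equivalent formulas
\begin{equation}\label{e:phi}
\log\mathbf 1_Q=\sum_{r\ge1}\frac1rI_r\phi_{Q^r},\qquad
\phi_Q=\sum_{r\ge1}\frac{\mu(r)}rI_r\log\mathbf 1_{Q^r},
\end{equation}
where $\mu$ is now the M\"obius function. Then
\begin{equation}\label{e:exp}
\sum_{n\ge0}\rho_k^{GL_n(q)}=\prod_{r\ge1}I_r\exp\Bigl(\frac1r\Psi_k\phi_{q^r}\Bigr).
\end{equation}
For a function $f$ on a finite group $G$, put $\|f\|=|G|^{-1}\sum_x|f(x)|$. Induction does not increase this norm.

\begin{lemma}\label{l:phi}
The function $\phi_{a,Q}$ is real, and is invariant under inversion and under multiplication by scalars. If $a\ge2$, it is orthogonal to every character $\lambda\circ\det$. Moreover,
\[
\|\phi_{a,Q}\|\le\Bigl(\frac2{Q-1}\Bigr)^{a-1}.
\]
\end{lemma}

\begin{proof}
By \eqref{e:phi}, $\phi_{a,Q}$ is a rational combination of permutation characters on the cosets of subgroups containing the scalars. This gives the first assertion.

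The map $f\mapsto\sum_n\langle f_n,\lambda\circ\det\rangle z^n$ is a ring homomorphism. It sends $I_r\mathbf 1_{Q^r}$ to $1$ if $\lambda\ne1$, and to $(1-z^r)^{-1}$ if $\lambda=1$. It thus sends $\phi_Q$ to $0$ or to $z$, which gives the second assertion.

Let $\mathbf u_Q\in\mathcal S_Q$ be the indicator function of the unipotent elements, and let $\upsilon_Q$ be the pointwise product of $\phi_Q$ and $\mathbf u_Q$. Then \eqref{e:phi} also holds for the pair $\mathbf u,\upsilon$. Let $t_\alpha$ denote translation by the scalar $\alpha$. Primary decomposition says that $\mathbf 1_Q=\prod_fI_{d_f}t_{\alpha_f}\mathbf u_{Q^{d_f}}$, over the irreducible $f$ with $f(0)\ne0$, for any choice of the roots $\alpha_f$. Taking logarithms,
\[
\log\mathbf 1_Q=\sum_{s\ge1}\frac1sI_s\sum_{\alpha\in\FF_{Q^s}^\times}t_\alpha\upsilon_{Q^s}.
\]
Comparison with \eqref{e:phi} shows that $\phi_Q=\sum_{\alpha\in\FF_Q^\times}t_\alpha\upsilon_Q$.

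The degree $a$ part of $\mathbf u_Q$ has norm $\prod_{i=1}^aQ^{i-1}/(Q^i-1)\le(Q-1)^{-a}$. So the degree $a$ part of $\log\mathbf u_Q$ has norm at most
\[
(Q-1)^{-a}\sum_{j=1}^a\frac1j\binom{a-1}{j-1}=\frac{2^a-1}{a\,(Q-1)^a}.
\]
Using $Q^r-1\ge(Q-1)^r$ in \eqref{e:phi}, we obtain
\[
\|\upsilon_{a,Q}\|\le\frac1{a(Q-1)^a}\sum_{j\mid a}(2^j-1)\le\frac{2^{a-1}}{(Q-1)^a}.
\]
Multiplying by $Q-1$ gives the last assertion.
\end{proof}

\subsection{Comparison with the diagonal torus}

Put $u:=\Psi_k\phi_{1,Q}=\rho_k^{GL_1(Q)}$ and $D:=\gcd(k,Q-1)$. By \eqref{e:abelian}, $u^a$ is induced from the sum of the characters $\theta$ of the diagonal torus $T\subseteq GL_a(Q)$ with $\theta^k=1$.

\begin{lemma}\label{l:dominate}
For $a\ge2$,
\[
\pm\Psi_k\phi_{a,Q}\le2\Bigl(\frac{2Q}{(Q-1)D}\Bigr)^{a-1}u^a .
\]
\end{lemma}

\begin{proof}
Let $\chi$ be an irreducible character of $GL_a(Q)$, with central character $\omega$. By Lemma~\ref{l:phi}, the number $\langle\Psi_k\phi_{a,Q},\chi\rangle$ is real, has absolute value at most $\chi(1)(2/(Q-1))^{a-1}$, and vanishes if $\omega^k\ne1$ or if $\chi$ is trivial on $SL_a(Q)$. It is thus enough to prove, in the remaining case, that
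\[
\langle u^a,\chi\rangle\ge\frac{\chi(1)}2\Bigl(\frac DQ\Bigr)^{a-1}.
\]

Let $U\cong\FF_Q^{a-1}$ be generated by the elementary matrices with off-diagonal entry in the first row. The group $U$ and its transpose generate $SL_a(Q)$, so their fixed spaces intersect trivially. These spaces have equal dimensions, since every matrix is conjugate to its transpose. So each has dimension at most $\chi(1)/2$. The normalizer of $U$ is transitive on the nontrivial characters of $U$. Hence these all have the same multiplicity $m\ge\chi(1)/(2Q^{a-1})$ in $\chi|_U$.

Let $Z$ be the group of scalars. The group $T/Z$ acts simply transitively on those characters of $U$ which are nontrivial on all $a-1$ coordinate subgroups. Therefore $\chi|_T\ge m\Ind_Z^T\omega$. Exactly $D^{a-1}$ characters $\theta$ of $T$ satisfy $\theta^k=1$ and $\theta|_Z=\omega$, so $\langle u^a,\chi\rangle\ge mD^{a-1}$.
\end{proof}

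\subsection{End of the proof}

We may assume that $n\ge2$. Put $d=\gcd(k,q-1)\ge8n^2\ge32$. For $Q=q^r$ we have $Q-1\ge D\ge d$, so
\[
\frac{2Q}{(Q-1)D}\le\frac{2(d+1)}{d^2}\le\varepsilon:=\frac{33}{128\,n^2}.
\]
Let $G(z)=\sum_{a\ge2}2\varepsilon^{a-1}z^a$. Then $G(n)=2n^2\varepsilon/(1-n\varepsilon)<0.6<\log2$.

Inequalities of the form $\pm f\le f'$ can be multiplied in $\mathcal S_Q$. By Lemma~\ref{l:dominate}, the degree $m$ part of $\exp(\frac1r\Psi_k\phi_Q)$ is therefore at least
\[
\Bigl(\frac1{r^mm!}-[z^m]\,e^{z/r}\bigl(e^{G(z)/r}-1\bigr)\Bigr)u^m .
\]
For any series $h$ with nonnegative coefficients, $[z^m]\,e^{z/r}h(z)\le h(rm)/(r^mm!)$. If $rm\le n$, the coefficient of $u^m$ above is thus at least $(2-e^{G(n)})/(r^mm!)>0$. So every factor in \eqref{e:exp} is nonnegative in degrees up to $n$, and $\rho_k^{GL_n(q)}\ge0$. \qed

\section{Concluding remarks and questions}\label{s:final}

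\subsection{Unitary groups}

The Sylow $\ell$-subgroups of $GU_n(q)$ are abelian for $\ell\mid q+1$ and $n<\ell$. Properness can fail as soon as $n=\ell$.

\begin{proposition}\label{p:unitary}
Let $\ell$ be an odd prime. If $\ell\mid q+1$ and $q$ is large, then $\rho_\ell^{GU_\ell(q)}$ is not proper.
\end{proposition}

\begin{proof}
Put $G=GU_\ell(q)$. Sorting the solutions of $x^\ell=1$ by the dimensions of their eigenspaces gives
\[
\frac{\rho_\ell^G(1)}{|G|}=\sum_{\beta_1+\dots+\beta_\ell=\ell}\ \prod_i\frac1{|GU_{\beta_i}(q)|}=\frac1{(q+1)^\ell}+O(q^{-\ell-2}).
\]
Let $c$ generate the centre. Since $\ell(q+1)$ divides $q^\ell+1$, the element $c$ has an $\ell$-th root in a cyclic maximal torus of order $q^\ell+1$. This root has distinct eigenvalues, so $\rho_\ell^G(c)/|G|\ge1/(q^\ell+1)$. For large $q$ we get $\rho_\ell^G(c)>\rho_\ell^G(1)$, which is impossible for a character.
\end{proof}

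\subsection{General linear groups}

Theorems~\ref{t:reductive}, \ref{t:principal} and~\ref{t:large}, together with the known case $k=2$, support the following.

\begin{conjecture}\label{conj}
The root enumerator $\rho_k^{GL_n(q)}$ is proper for all $k$, $n$ and $q$.
\end{conjecture}

For $k\mid q-1$, what remains is the case $3\le k<8n^2$ for characters outside the principal series. In Theorem~\ref{t:gf} the Frobenius map acts on the generators of the symmetric algebra by powers of $q$. This need not be so for other characters, or when $k\nmid q-1$, and a further idea seems to be needed.

\subsection{The polynomials $N_{k,\lambda}$}

By Theorem~\ref{t:constant}, these polynomials contain the multiplicities of higher Lie characters, whose combinatorial interpretation is Thrall's problem. The factorization \eqref{e:N} suggests a more accessible question about the generators.

\begin{problem}
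Find a tableau description of the graded $S_n$-modules $\bigoplus_j(\cH_n^j)^\Gamma$, extending the Kra\'skiewicz--Weyman rule for the Lie representation \cite[Chapter 8]{Reutenauer}.
\end{problem}

\end{document}
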